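\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\PV}{\mathrm{P}(V)}
\newcommand{\ol}{\overline}
\newcommand{\tolaw}{\overset{\mathcal L}{\longrightarrow}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\title{The central limit theorem for eigenvalues\\ by counting ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Aoun's central limit theorem for the spectral radius of a strongly irreducible random walk on $\GL_d(\R)$ with a finite second moment. To pass from the norm to the spectral radius, we compare the ranks of a few limits in law of the normalized walk. This step needs no moment assumption, no proximality and no contraction estimate.
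\end{abstract}

\noindent\textbf{Keywords}: Random matrix products, Spectral radius, Stationary measures, Central limit theorem\\
\textbf{AMS classification}: 60B15, 60F05, 37H15.

\tableofcontents

\section{Statement of the results}

Fix a normed real vector space $V$ of finite dimension $d\geq 1$. We write $\|g\|$ and $\rho(g)$ for the operator norm and the spectral radius of $g\in\End(V)$. Given a Borel probability measure $\mu$ on $\GL(V)$, take independent matrices $X_1,X_2,\dots$ of law $\mu$ and put $L_n=X_n\cdots X_1$. The semigroup $\Gamma_\mu$ generated by the support of $\mu$ is \emph{strongly irreducible} if it preserves no finite union of nonzero proper subspaces of $V$. The measure $\mu$ has a \emph{moment of order $i$} if the $i$-th power of $\ln\max\{\|g\|,\|g^{-1}\|\}$ is $\mu$-integrable. With a moment of order one, $\frac1n\ln\|L_n\|$ converges almost surely to a constant $\lambda_1(\mu)$, the top Lyapunov exponent.

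The fluctuations of the norm are described by a theorem of Benoist and Quint \cite[Theorem 1.1]{BQ}, which extends work of Le Page and others under an exponential moment (see \cite{BL}). It states that if $\mu$ has a moment of order two, and $\Gamma_\mu$ is strongly irreducible with unbounded image in $\mathrm{PGL}(V)$, then for some $\sigma_\mu>0$,
\begin{equation}\label{normclt}
\frac{\ln\|L_n\|-n\lambda_1(\mu)}{\sqrt n}\tolaw\mathcal N(0,\sigma_\mu^2).
\end{equation}
The corresponding statement for the spectral radius was obtained in \cite{BQbook} under an exponential moment, and by Aoun \cite[Theorem 1.1]{Aoun} in the following form.

\begin{theo}[Aoun]\label{clt}
Suppose that $\mu$ has a moment of order two, and that $\Gamma_\mu$ is strongly irreducible with unbounded image in $\mathrm{PGL}(V)$. Then, with $\sigma_\mu>0$ as in \eqref{normclt},
\[
\frac{\ln\rho(L_n)-n\lambda_1(\mu)}{\sqrt n}\tolaw\mathcal N(0,\sigma_\mu^2).
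\]
\end{theo}

As in \cite{Aoun}, we take \eqref{normclt} as known. The problem is then to compare $\rho(L_n)$ with $\|L_n\|$. This is the main technical result of \cite{Aoun} (Theorem 1.4 there), where a moment of order one is assumed. We prove it from scratch and without that assumption.

\begin{theo}\label{main}
If $\Gamma_\mu$ is strongly irreducible, then
\[
\sup_{n\geq1}\ \p\left(\frac{\rho(L_n)}{\|L_n\|}\leq\epsilon\right)\underset{\epsilon\to0}{\longrightarrow}0 .
\]
In other words, the sequence $\ln\|L_n\|-\ln\rho(L_n)$ is tight.
\end{theo}

The other eigenvalues are reached through exterior powers, which gives \cite[Theorem 1.6]{Aoun}. Write $\rho_1(g)\geq\dots\geq\rho_d(g)$ for the moduli of the eigenvalues of $g$, and $\lambda_1(\mu)\geq\dots\geq\lambda_d(\mu)$ for the Lyapunov exponents.

\begin{theo}[Aoun]\label{vector}
Suppose that $\mu$ has a moment of order two and that its support generates a Zariski dense subgroup of $\SL_d(\R)$. Then the vector
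\[
\frac1{\sqrt n}\big(\ln\rho_i(L_n)-n\lambda_i(\mu)\big)_{1\leq i\leq d}
\]
converges in law to a non-degenerate centered Gaussian distribution on the hyperplane $\{x\in\R^d;\ \sum_i x_i=0\}$.
\end{theo}

Reductive groups are treated in Theorem \ref{reductive}, and the rate of decay in $\epsilon$ in Proposition \ref{rate}.

\begin{remark}[Earlier proofs]
The proof in \cite{Aoun} first passes to a proximal representation. It then uses the simplicity of the top Lyapunov exponent to show that the attracting point and the repelling hyperplane of the walk stabilize exponentially fast. Uniform regularity of the stationary measure keeps them apart, and a fixed point lemma from \cite{BQbook} produces a large eigenvalue. The laws of large numbers of Aoun--Sert \cite{AS} and the Berry--Esseen bounds of Cuny--Dedecker--Merlev\`ede--Peligrad \cite{CDMP} follow a similar scheme. In the proximal case, P\'eneau \cite{Pen} obtains fine information on the top eigenline with no moment assumption, by a pivoting construction. Our proof of Theorem \ref{main} uses none of these tools.
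\end{remark}

\begin{remark}[The method and its sources]
We cut the walk into three blocks in two ways. This shows that a limit in law $M$ of $L_n/\|L_n\|$ is distributed, up to scalars, both as $ABA'$ and as $A'AB$, where $A,A',B$ are independent and $A,A'$ are copies of $M$. Multiplication cannot increase the rank, so no rank is lost in these products, and this prevents $M$ from being nilpotent.

The ingredients have a long history. Lemma \ref{furst}, and the idea of letting singular limits act on a stationary measure, are due to Furstenberg \cite{Fur}. Lemma \ref{product}(i) is a weak form of a classical result usually proved with martingales \cite[Chapter III, Theorem 3.1]{BL}. Splitting the walk into independent blocks is also the last step in \cite{Aoun}. Taking limits along differences of times is a standard device for compact semigroups, and the link between limits of convolution powers, minimal ideals and matrices of minimal rank goes back to Rosenblatt \cite{Ros} and Mukherjea \cite{Muk}. The contribution of this note is the rank count of Section \ref{end}, which we have not seen applied to the spectral radius.
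\end{remark}

\begin{remark}
Theorem \ref{main} holds over every local field, with the same proof. One only replaces $g/\|g\|$ by the class of $g$ in the projective space of $\End(V)$.
\end{remark}

\section{Preliminary reduction}

Here we deduce the results above from a statement about limits of the normalized walk. For nonzero $g\in\End(V)$, put $\ol g=g/\|g\|$. A \emph{limit matrix} is a random element $M$ of the unit sphere of $\End(V)$ such that $\ol{L_{n_k}}\tolaw M$ for some sequence $n_k\to+\infty$. Since the sphere is compact, every sequence of times tending to infinity has a subsequence along which $\ol{L_n}$ converges in law.

\begin{theo}\label{key}
Suppose that $\Gamma_\mu$ is strongly irreducible, and let $M$ be a limit matrix. Then, almost surely,
\[
V=\im M\oplus\ker M .
\]
Moreover, the random subspaces $\im M$ and $\ker M$ are independent.
\end{theo}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{key}]
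If the conclusion fails, there are $\eta>0$ and integers $n_k$ with $\p\big(\rho(\ol{L_{n_k}})\leq1/k\big)\geq\eta$ for all $k$. Each $L_n$ is invertible, so $\rho(\ol{L_n})>0$, and therefore $n_k\to+\infty$. Along a subsequence, $\ol{L_{n_k}}$ converges in law to a limit matrix $M$. As $\rho$ is continuous, the portmanteau theorem gives $\p(\rho(M)\leq\epsilon)\geq\eta$ for every $\epsilon>0$. Hence $\p(\rho(M)=0)\geq\eta$. But by Theorem \ref{key}, $M$ almost surely restricts to an automorphism of the nonzero space $\im M$, so that $\rho(M)>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
By Theorem \ref{main}, $(\ln\|L_n\|-\ln\rho(L_n))/\sqrt n$ tends to $0$ in probability. Now apply \eqref{normclt} and Slutsky's lemma.
\end{proof}

The extension to all eigenvalues is routine, and we follow \cite[Theorem 2.3]{Aoun}. Let $G$ be the group of real points of a Zariski connected reductive real algebraic group. Let $\mathfrak a$ be a Cartan subspace, and let $\kappa,\ell:G\to\mathfrak a$ be the Cartan and Jordan projections. We use the following standard fact (see \cite{BQbook}). There are irreducible algebraic representations $\pi_i$ of $G$ on Euclidean spaces, whose highest weights $\chi_i$ form a basis of $\mathfrak a^*$, such that
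\begin{equation}\label{weights}
\chi_i(\kappa(g))=\ln\|\pi_i(g)\|,\qquad\chi_i(\ell(g))=\ln\rho(\pi_i(g))\qquad(g\in G).
\end{equation}
For $G=\SL_d(\R)$, these are the exterior powers. In that case $\kappa(g)$ lists the logarithms of the singular values of $g$, and $\ell(g)=(\ln\rho_i(g))_i$.

\begin{theo}\label{reductive}
Let $\mu$ be a probability measure on $G$ with $\Gamma_\mu$ Zariski dense. Then the sequence $\kappa(L_n)-\ell(L_n)$ is tight. Consequently, for any $\lambda\in\mathfrak a$, if $(\kappa(L_n)-n\lambda)/\sqrt n$ converges in law, then $(\ell(L_n)-n\lambda)/\sqrt n$ converges to the same law.
\end{theo}

\begin{proof}
A finite union of subspaces preserved by $\pi_i(\Gamma_\mu)$ is preserved by $\pi_i(G)$, by Zariski density. So is each of its maximal members, by Zariski connectedness. Thus $\pi_i(\Gamma_\mu)$ is strongly irreducible. By Theorem \ref{main} and \eqref{weights}, every coordinate $\chi_i(\kappa(L_n)-\ell(L_n))$ is tight. The second assertion follows from Slutsky's lemma.
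\end{proof}

\begin{proof}[Proof of Theorem \ref{vector}]
The Zariski closure of $\Gamma_\mu$ is a group, so $\Gamma_\mu$ is Zariski dense. Put $\lambda=(\lambda_i(\mu))_i$. For a Zariski dense walk on $\SL_d(\R)$ with a moment of order two, \cite[Theorem 4.16]{BQ} states that $(\kappa(L_n)-n\lambda)/\sqrt n$ converges in law to a non-degenerate centered Gaussian distribution on $\mathfrak a=\{\sum_i x_i=0\}$. Apply Theorem \ref{reductive}.
\end{proof}

\section{Non-degeneracy without moments}

In this section $\Gamma_\mu$ is strongly irreducible. Our aim is to show that independent limit matrices can be multiplied. We write $[W]$ for the image of a subspace $W$ in the projective space $\PV$, and $g\cdot x$ for the image of $x\in\PV\setminus[\ker g]$ under $g\in\End(V)$. A probability measure $\nu$ on $\PV$ is \emph{stationary} if $\mu*\nu=\nu$. The first lemma is classical, and we recall its proof.

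\begin{lemma}[Furstenberg]\label{furst}
There is a stationary probability measure $\nu$ on $\PV$ such that $\nu([W])=0$ for every subspace $W\neq V$.
\end{lemma}

\begin{proof}
Fix $x\in\PV$. Any weak accumulation point $\nu$ of $\frac1n\sum_{k=1}^n\mu^{*k}*\delta_x$ is stationary. Let $r$ be the least dimension of a subspace of positive mass. Distinct $r$-dimensional subspaces meet in a null set, so their masses add up to at most $1$. Hence there is a largest such mass $m$, and the $r$-dimensional subspaces of mass $m$ form a finite family $\mathcal W$. For $W\in\mathcal W$,
\[
m=\int\nu([g^{-1}W])\,d\mu(g),
\]
and the integrand is at most $m$. So $\mu$-almost every $g$ permutes $\mathcal W$. The elements of $\GL(V)$ that permute $\mathcal W$ form a closed subgroup, which therefore contains $\Gamma_\mu$. Strong irreducibility forces $r=d$.
\end{proof}

\begin{lemma}\label{product}
Let $p_k,q_k\to+\infty$. Suppose that $\ol{L_{p_k}}\tolaw A$ and $\ol{L_{q_k}}\tolaw B$, with $A$ and $B$ independent. Then:
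\begin{enumerate}
\item[(i)] $\p(\im B\subseteq W)=0$ for every subspace $W\neq V$;
\item[(ii)] $AB\neq0$ almost surely, and $\ol{L_{p_k+q_k}}\tolaw\ol{AB}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Z$ have the law $\nu$ of Lemma \ref{furst} and be independent of $B$ and of the walk. Since $\ker B\neq V$, almost surely $Z\notin[\ker B]$. So the map $(g,x)\mapsto g\cdot x$ is almost surely defined and continuous at $(B,Z)$, and $\ol{L_{q_k}}\cdot Z\tolaw B\cdot Z$. By stationarity, each $\ol{L_{q_k}}\cdot Z$ has law $\nu$. Therefore
\begin{equation}\label{stat}
B\cdot Z\ \text{ has law }\nu ,
\end{equation}
and $\p(\im B\subseteq W)\leq\p(B\cdot Z\in[W])=\nu([W])=0$.

(ii) We have $AB=0$ exactly when $\im B\subseteq\ker A$. Conditionally on $A$, this has probability zero by (i). So the map $(a,b)\mapsto\ol{ab}$ is almost surely defined and continuous at $(A,B)$. Finally, $\ol{L_{p_k+q_k}}$ is the image under this map of a pair of independent matrices distributed as $\ol{L_{p_k}}$ and $\ol{L_{q_k}}$. The continuous mapping theorem concludes.
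\end{proof}

\section{End of the proof of Theorem \ref{key}}\label{end}

\begin{proof}[Proof of Theorem \ref{key}]
Let $\ol{L_{n_k}}\tolaw M$. Passing to a subsequence, we may assume that $n_{k+1}\geq3n_k$, so that $m_k:=n_{k+1}-2n_k$ tends to infinity. Choose an infinite set $I$ of indices along which $\ol{L_{m_k}}$ converges in law to a limit matrix $B$. Let $A$ and $A'$ be copies of $M$, with $A,A',B$ independent. We have
\[
n_{k+1}=n_k+m_k+n_k=n_k+n_k+m_k .
\]
Apply Lemma \ref{product}(ii) twice to each of these sums, along $I$. Since $\ol{L_{n_{k+1}}}\tolaw M$, we find that
\begin{equation}\label{two}
\ol{ABA'}\ \text{ and }\ \ol{A'AB}\ \text{ both have the law of }M.
\end{equation}
Now consider the inequalities
\begin{gather*}
\rk(ABA')\leq\rk A,\qquad\rk(ABA')\leq\rk A',\\
\rk(A'AB)\leq\rk(A'A)\leq\rk A .
\end{gather*}
In each of the three, the two extreme terms have the same expectation as $\rk M$, by \eqref{two}. So all these inequalities are almost surely equalities. They give, in order,
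\[
\im(ABA')=\im A,\qquad\ker(ABA')=\ker A',\qquad\im A\cap\ker A'=\{0\}.
\]
Thus the image and the kernel of $ABA'$ are independent, and almost surely meet only in $0$. By \eqref{two}, the same holds for $M$. As the dimensions of $\im M$ and $\ker M$ add up to $d$, the theorem follows.
\end{proof}

All the theorems stated so far are now proved. The independence in Theorem \ref{key} has not been used. It gives the quantitative bound of \cite[Theorem 4.1]{Aoun}, again without moments. For this complement only, we quote two further results.

Let $\Gamma_\mu$ be strongly irreducible, and let $p$ be the least rank of a nonzero element in the closure of $\R\Gamma_\mu$. The semigroup is called proximal when $p=1$.
\begin{itemize}
\item By \cite[Lemma 4.13]{BQ}, there is a strongly irreducible and proximal subrepresentation $(\pi,E)$ of $\bigwedge^pV$ and, for a fixed Euclidean norm on $E$, a constant $C$ such that $\|g\|^p\leq C\|\pi(g)\|$ for all $g\in\Gamma_\mu$.
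\item By \cite[Chapter III, Theorem 3.1]{BL}, a strongly irreducible and proximal walk has a unique stationary measure, and almost surely all accumulation points of $\ol{X_1\cdots X_n}$ have rank one. Since $X_1\cdots X_n$ has the law of $L_n$, every limit matrix of such a walk almost surely has rank one.
\end{itemize}
For nonzero $v\in E$ and a hyperplane $H=\ker f$ of $E$, put $\delta([v],H)=|f(v)|/(\|f\|\,\|v\|)$.

\begin{prop}\label{rate}
Let $\nu$ be the stationary measure on $\mathrm P(E)$. For every $\epsilon>0$,
\[
\limsup_{n\to+\infty}\ \p\left(\frac{\rho(L_n)}{\|L_n\|}\leq\epsilon\right)\leq\sup_{H}\ \nu\big\{x\in\mathrm P(E);\ \delta(x,H)\leq C\epsilon^p\big\},
\]
where $H$ runs over the hyperplanes of $E$.
\end{prop}

\begin{proof}
Since $\rho(\pi(g))\leq\rho(g)^p$, the event on the left implies $\rho\big(\ol{\pi(L_n)}\big)\leq C\epsilon^p$. Take a sequence of times realizing the upper limit, along which $\ol{\pi(L_n)}$ converges in law to a limit matrix $M$. By the portmanteau theorem, the left side is at most $\p(\rho(M)\leq C\epsilon^p)$. The matrix $M$ has rank one and norm one, so $\rho(M)=|\mathrm{tr}\,M|=\delta([\im M],\ker M)$. The point $[\im M]$ has law $\nu$ by \eqref{stat}, and it is independent of $\ker M$ by Theorem \ref{key}. Conditioning on $\ker M$ gives the bound.
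\end{proof}

We close by showing where the argument breaks down without strong irreducibility.

\begin{example}
As in \cite[Example 4.2]{Aoun}, let $\mu$ be uniform on $\{\sigma,\sigma a\}$, where $\sigma$ is the rotation of $\R^2$ by $\pi/2$ and $a=\mathrm{diag}(2,1/2)$. This walk is irreducible, but it permutes the two coordinate axes. We have $L_{2n+1}=\pm\sigma a^{S_n}$, where $S_n$ is an alternating sum of $2n+1$ independent Bernoulli variables. Thus $|S_n|\to+\infty$ in probability. A limit matrix along odd times is then, up to sign, one of the two nilpotent matrices
\[
\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\begin{pmatrix}0&0\\1&0\end{pmatrix},
\]
each with probability $1/2$. The product of two independent copies vanishes with probability $1/2$, so Lemma \ref{product} fails.
\end{example}

\end{document}
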